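\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\McKernan}{M\textsuperscript{c}Kernan}

\begin{document}
\title{A short proof of Shokurov's rational connectedness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon and \McKernan{} on the rational chain
connectedness of the fibres of a Fano fibration and of its resolutions. The proof does not
use the extension theorem, the minimal model program or the weak positivity theorem.
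\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}
\label{s_introduction}

Questions about rational curves on a singular variety are usually studied on a resolution,
and so one needs to know that there are enough rational curves in the fibres of the
resolution. The basic fact of this kind was conjectured by Shokurov and proved by Hacon and
\McKernan{} in \cite{HM07}:

\textit{Any two points in a fibre of a resolution of a divisorially log terminal pair can
be joined by a chain of rational curves inside that fibre.}

They deduce this from a general theorem on Fano fibrations. Our aim is to prove that theorem
directly from Kawamata--Viehweg vanishing and the standard properties of the maximal
rationally connected fibration. We begin with the precise statement.

\begin{definition}\label{d_mod}
Let $T$ be a proper scheme over $\CC$ and let $V\subset T$ be closed. Consider the smallest
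equivalence relation on the closed points of $T$ for which every rational curve in $T$, and
every connected component of $V$, lies in a single class. We call equivalent points
\textbf{linked}. If any two points of the same connected component of $T$ are linked, then
$T$ is \textbf{rationally chain connected modulo $V$}.
\end{definition}

Thus two distinct linked points lie on a connected set made up of finitely many rational
curves and a subset of $V$, which is the condition of \cite{HM07}. When $V$ is a subset of
some larger scheme, we use $V\cap T$.

\begin{theorem}\label{t_main}
Suppose that $(X,\Delta)$ is a log pair, $f\colon X\to S$ is a projective morphism, $-K_X$ is
$f$-big and $-(K_X+\Delta)$ is $f$-nef. Given a proper birational morphism $g\colon Y\to X$,
put $\pi=f\circ g$.

Then each fibre of $\pi$ is rationally chain connected modulo $g^{-1}(\Nklt(X,\Delta))$.
\end{theorem}

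This contains Theorem 1.2 of \cite{HM07}, where $-(K_X+\Delta)$ is taken to be relatively
semiample. We recall its two best known consequences. The first is the statement above, which
Shokurov had derived from the minimal model program in \cite{Shokurov00}:

\begin{corollary}\label{c_dlt}
If $(X,\Delta)$ is divisorially log terminal, then every proper birational morphism
$g\colon Y\to X$ has connected and rationally chain connected fibres.
\end{corollary}

The second is due to Zhang \cite{Zhang06}, and is also proved in \cite{HM07}:

\begin{corollary}\label{c_fano}
If $(X,\Delta)$ is projective and kawamata log terminal, and $-(K_X+\Delta)$ is nef and big,
then $X$ is rationally connected.
\end{corollary}

The proof of \eqref{t_main} in \cite{HM07} has three main inputs:
\begin{itemize}
\item[(a)] the extension theorem for log pluricanonical forms \cite[3.17]{HM06},
\item[(b)] log additivity of the Kodaira dimension \cite[2.11]{HM06}, which rests on
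Campana's twisted weak positivity theorem \cite{Campana04}, and
\item[(c)] pseudo-effectivity of the canonical divisor of the base of the maximal rationally
connected fibration \cite{GHS03}, \cite{BDPP13}.
\end{itemize}
The closest recent work is that of Fujino \cite{Fujino26}, who also treats complex analytic
spaces. He keeps (b) and (c), and replaces (a) by the minimal model program \cite{BCHM10},
which, as he points out, itself depends on extension theorems. We keep only (c). In place of
each of (a) and (b) we give a complete argument of about a page, based on the vanishing theorem.

Here is an outline. Following \cite{HM07}, we pass to a resolution and take the components
$F$ of the fibre one at a time, arranging that $-(K_Y+F+B)$ is ample for a divisor $B$ whose
negative part is exceptional. We also follow \cite{HM07} in playing an upper bound for a
Kodaira dimension against a lower bound. The saving comes from proving both bounds for the
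\emph{integral} divisor
$$
L=-\lfloor B\rfloor=K_Y+F+\{B\}+(\text{ample}).
$$
As $L$ is already an adjoint divisor, there are no denominators to clear, and no
pluricanonical form has to be lifted or pushed forward.

The upper bound is $\kappa(F,L|_F)\leq 0$, see \eqref{t_fibres}. The positive part of $L$ is
exceptional, so allowing more and more poles along it eventually gives no new sections. One
application of vanishing then produces a single divisor $M$ on a model of $F$ with
$H^0(M+L)\subset H^0(M)$. If $\phi$ is a section of a multiple of $L|_F$, it follows formally
that the poles of all the powers of $\phi$ are bounded, and so $\phi$ is constant.

The lower bound is $\kappa(F,L|_F)\geq\dim Z$, where $Z$ is the base of the maximal rationally
connected fibration of $F$. It holds unless a component of $B|_F$ of coefficient at least one
dominates $Z$, see \eqref{p_lower}. We obtain it by applying vanishing on a fibre power of $F$
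over $Z$ and restricting one section to the diagonal. So either $Z$ is a point, or $F$ is
joined by rational curves to a part of the fibre which has already been treated.

The devices used here have a history. The divisor $L$ is familiar from the Koll\'ar--Shokurov
connectedness theorem and from \cite{Kawamata98}. The inclusion $H^0(M+L)\subset H^0(M)$ is a
form of Shokurov's saturation \cite{Shokurov03}. Adding one copy of $L$ at a time to a
sufficiently ample divisor is the idea of Siu \cite{Siu98}, in the one-tower form of
P\u{a}un \cite{Paun07}, and it also underlies (a); saturation and Siu's method are brought
together in \cite{Ambro06}. Fibre powers were introduced by Viehweg \cite{Viehweg83}, and
their combination with vanishing and regularity goes back to Koll\'ar \cite{Kollar86}. Our
contribution is to show that \eqref{t_main} needs only the simplest instance of each of these
ideas.

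\section{Notation and conventions}
\label{s_notation}

The ground field is $\CC$, varieties are irreducible, and fibres are taken over closed points
unless they are called generic. Our terminology is that of \cite{KM98}. In a \textit{log
pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta\geq 0$ is a $\QQ$-divisor and
$K_X+\Delta$ is $\QQ$-Cartier. The closed set where the pair is not kawamata log terminal
(klt) is denoted $\Nklt(X,\Delta)$; in \cite{HM07} it is called the locus of log canonical
singularities. A $\QQ$-Weil divisor is \textit{$f$-big} if, locally on the base, it is
$\QQ$-linearly equivalent to the sum of an $f$-ample and an effective $\QQ$-divisor. We write
$B=\lfloor B\rfloor+\{B\}$ for the decomposition into integral and fractional parts, and snc
for simple normal crossings.

If $P$ is an integral divisor on a normal variety $W$, then $H^0(W,P)$ consists of zero and
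the rational functions $\phi$ with $\ddiv\phi+P\geq 0$. A Cartier divisor $P$, effective or
not, is \textit{free} if these functions generate $\OO_W(P)$. If $P$ is free and
$H^0(W,P)\subset H^0(W,M)$, then $P\leq M$.

Apart from resolution of singularities and textbook facts which are recalled where they are
used, the proof of \eqref{t_main} quotes two results. The first is Kawamata--Viehweg
vanishing in Nadel's form, see \cite[\S 1-2]{KMM87} and \cite[\S 9.4]{Lazarsfeld04}. All we
need to know about the multiplier ideal $\JJ(\Xi)$ is that it is trivial where $(W,\Xi)$ is
klt.

\begin{theorem}\label{t_vanishing}
Let $h\colon W\to T$ be a projective morphism of quasi-projective varieties, with $W$ smooth.
Let $P$ be an integral divisor and $\Xi\geq 0$ a $\QQ$-divisor on $W$ such that $P-K_W-\Xi$ is
nef and big over $T$.

Then $R^jh_*(\OO_W(P)\otimes\JJ(\Xi))=0$ for $j>0$.
\end{theorem}

\begin{theorem}\label{t_mrc}
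Let $F$ be a smooth projective variety.

Then there are a smooth projective variety $Z$, possibly a point, with $K_Z$ pseudo-effective,
dense open sets $F^0\subset F$ and $Z^0\subset Z$, and a smooth proper morphism
$\psi\colon F^0\to Z^0$ whose fibres are rationally connected varieties.
\end{theorem}

Here $\psi$ is the maximal rationally connected fibration of \cite{Campana92} and
\cite{KMM92}. Its base is not uniruled by \cite[Corollary 1.4]{GHS03}, so that $K_Z$ is
pseudo-effective by \cite[Corollary 0.3]{BDPP13}. A subvariety $N\subset F$
\textit{dominates} $Z$ if $\psi(N\cap F^0)$ is dense. Since $\psi$ is proper, $N$ then meets
every fibre of $\psi$.

\section{Some examples}
\label{s_examples}

Three small examples explain the form taken by the two bounds.

Let $F$ be an elliptic curve and $B=-\frac12p$. Then $-(K_F+B)$ is ample and
$L=-\lfloor B\rfloor=p$ has only constant sections, but $F$ contains no rational curve. So it
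is not enough to control the sections of $L$, as one does in the connectedness theorem. We
have to control its multiples as well.

Now put this example in a trivial family. Take $X=Y=F\times\mathbb{A}^1$ over
$S=\mathbb{A}^1$, identify $F$ with a fibre, and let $B=-\frac12(\{p\}\times\mathbb{A}^1)$.
Then $-(K_Y+F+B)$ is ample and $\kappa(F,L|_F)=1$. Hence the upper bound must use the fact
that the negative part of $B$ is exceptional.

Lastly, as in \cite[\S 3]{HM07}, let $F$ be a $\mathbb{P}^1$-bundle over an elliptic curve
$Z$, with a section $N$ such that $N^2<0$. For $B=\frac32N$ the divisor $-(K_F+B)$ is ample,
while $L=-N$. So the lower bound can fail when a component of coefficient at least one
dominates $Z$.

\section{A criterion for rational chain connectedness}
\label{s_criterion}

In this section $F$ is a smooth projective variety and $B$ is a $\QQ$-divisor on $F$ with snc
support, not necessarily effective, such that $A=-(K_F+B)$ is ample. We put
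$L=-\lfloor B\rfloor$ and take $\psi\colon F^0\to Z^0$ as in \eqref{t_mrc}.

\begin{proposition}\label{p_lower}
Suppose that no component of $B$ of coefficient at least one dominates $Z$.

Then $\kappa(F,L)\geq\dim Z$.
\end{proposition}

\begin{proof}
Let $G$ be the generic fibre of $\psi$. The hypothesis says that $L|_G\geq 0$. In particular
we may suppose that $d=\dim Z>0$.

The fibres of $\psi$ define a morphism from $Z^0$ to the Hilbert scheme of $F$. After
replacing $Z$ by a higher smooth model, which keeps $K_Z$ pseudo-effective, this morphism
extends to $Z$. So $\psi$ extends to a flat projective morphism $\psi\colon\Phi\to Z$, where
$\Phi\subset F\times Z$ is a variety and the projection $\rho\colon\Phi\to F$ is birational.
There is an open set $U\subset F$, with complement of codimension at least two, over which
$\rho$ is an isomorphism. We regard $U$ also as an open subset of $\Phi$.

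Let $H$ be a very ample divisor on $Z$. As $\rho^*A$ is big, Kodaira's lemma gives
$\rho^*A\sim_{\QQ}c\,\psi^*H+D$, with $c>0$ rational and $D$ effective and $\QQ$-Cartier. Fix
a rational number $0<\epsilon<1$ so small that $(G,\Xi|_G)$ is klt, where
$\Xi=\rho^*\{B\}+\epsilon D$. Since $L-K_F=\{B\}+A$, we have
$$
\rho^*(L-K_F)\sim_{\QQ}\Xi+c\epsilon\,\psi^*H+(1-\epsilon)\rho^*A.
$$
Fix an integer $r$ with $rc\epsilon\geq d+1$. We will show that
\begin{equation}\tag{$*$}
H^0\bigl(U,\,rL-\psi^*((r-1)K_Z+H)\bigr)\neq 0.
\end{equation}
This is enough, because $(r-1)K_Z+H$ is big, and sections of multiples of $L$ extend from $U$
to $F$.

Let $\Phi^r$, $U^r$ and $G^r$ be the $r$-fold fibre products over $Z$. The scheme $\Phi^r$ is
flat over $Z$ and its generic fibre $G^r$ is smooth and connected, so $\Phi^r$ is a variety.
Let $\nu\colon W\to\Phi^r$ be a projective resolution which is an isomorphism over the smooth
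locus, and let $p_i\colon W\to\Phi$ and $q\colon W\to Z$ be the projections. Put
$$
P=K_W+\sum_{i=1}^rp_i^*\rho^*(L-K_F)-q^*H,\qquad \Xi_W=\sum_{i=1}^rp_i^*\Xi,
$$
and $\mathcal{E}=q_*(\OO_W(P)\otimes\JJ(\Xi_W))$. The divisor $A_W=\sum p_i^*\rho^*A$ is nef
and big, since $W$ maps birationally onto its image in $F\times\dots\times F$. Therefore
$$
(P-jq^*H)-K_W-\Xi_W\sim_{\QQ}(rc\epsilon-1-j)\,q^*H+(1-\epsilon)A_W
$$
is nef and big for $j\leq d$. Applying \eqref{t_vanishing} over $Z$ and over a point, we get
$$
H^j(Z,\mathcal{E}(-jH))=H^j\bigl(W,\OO_W(P-jq^*H)\otimes\JJ(\Xi_W)\bigr)=0
$$
for $1\leq j\leq d$. Thus $\mathcal{E}$ is $0$-regular, and so it is globally generated by
Mumford's theorem \cite[\S 1.8]{Lazarsfeld04}.

A product of klt pairs is klt, as one sees on a product of log resolutions. Hence
$\JJ(\Xi_W)$ is trivial along $G^r$, and global generation shows that $H^0(W,P)$ spans
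$H^0(G^r,P|_{G^r})$ over $\CC(Z)$. Now $P|_{G^r}\sim\sum p_i^*(L|_G)$, and this is an
effective divisor which does not contain the diagonal. So some global section $\sigma$ of
$\OO_W(P)$ is non-zero at the generic point of the diagonal.

It remains to restrict $\sigma$ to the diagonal. The variety $U^r$ is the inverse image of
the small diagonal under the flat morphism of smooth varieties
$U\times\dots\times U\to Z\times\dots\times Z$. It is therefore a local complete
intersection, and adjunction gives
$$
\omega_{U^r}\simeq\OO_{U^r}\Bigl(\sum p_i^*K_F-(r-1)q^*K_Z\Bigr),
$$
where we use the same names for the projections of $U^r$. The trace map
$\nu_*\omega_W\to\omega_{\Phi^r}$ of duality theory \cite[\S 5.5]{KM98} is an isomorphism
wherever $\nu$ is. By the projection formula it sends $\sigma$ to a section of the line bundle
$$
\OO_{U^r}\Bigl(\sum p_i^*L-q^*((r-1)K_Z+H)\Bigr)
$$
which is non-zero at the generic point of the diagonal $U\subset U^r$. Restricting this
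section to $U$ proves $(*)$.
\end{proof}

\begin{corollary}\label{c_criterion}
Suppose that $\kappa(F,L)\leq 0$.

Then there is a subvariety $N\subset F$, either a point or a component of $B$ of coefficient
at least one, such that every point of $F\setminus N$ is joined to $N$ by a chain of rational
curves in $F$.
\end{corollary}

\begin{proof}
If a component of $B$ of coefficient at least one dominates $Z$, call it $N$. Otherwise $Z$
is a point by \eqref{p_lower}, and we let $N$ be any point of $F$. In both cases $N$ meets
every fibre of $\psi$, so the conclusion holds for the points of $F^0$.

For each $e$, the connected $1$-cycles of degree at most $e$ which have rational components
and meet $N$ form a closed subset of the Chow variety, see \cite[\S II.2]{Kollar96}. Together
with $N$, they sweep out a closed subset of $F$. These countably many closed subsets cover
$F^0$, and so one of them is $F$.
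\end{proof}

\section{Sections on a component of a fibre}
\label{s_fibres}

The following notation is fixed in this section. Let $X$ be a normal variety, projective over
an affine variety $S$, and let $g\colon Y\to X$ be a projective birational morphism with $Y$
smooth. Let $F$ be a prime divisor contained in a fibre of $Y\to S$, so that $F$ is
projective. Let $B$ be a $\QQ$-divisor on $Y$ such that
\begin{enumerate}
\item $F$ is not a component of $B$, and $F+B$ has snc support,
\item $g_*B\geq 0$, and
\item $-(K_Y+F+B)$ is ample.
\end{enumerate}
Put $L=-\lfloor B\rfloor$.

\begin{theorem}\label{t_fibres}
For every $m>0$, all the elements of $H^0(F,mL|_F)$ are constant. In particular
$\kappa(F,L|_F)\leq 0$.
\end{theorem}

The geometry is contained in one lemma:

\begin{lemma}\label{l_saturated}
Let $H$ be a free divisor on $Y$ whose support does not contain $F$.

Then there are a birational morphism $\mu\colon F'\to F$ from a smooth projective variety and
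an integral divisor $M\geq\mu^*(H|_F)$ on $F'$ such that
$$
H^0\bigl(F',M+\mu^*(L|_F)\bigr)\subset H^0(F',M).
$$
\end{lemma}

\begin{proof}
Let $E$ be the positive part of $L$. It is $g$-exceptional by (2). So the modules
$H^0(Y,H+kE)$ form an increasing sequence inside the finitely generated $\OO(S)$-module
$H^0(X,g_*H)$, and we may fix $k\geq 0$ with
$$
H^0(Y,H+(k+1)E)=H^0(Y,H+kE).
$$
Let $\mu\colon Y'\to Y$ be a log resolution of $F+B$ and of the base ideal of $H+kE$, and let
$F'$ be the strict transform of $F$. The functions in $H^0(Y,H+kE)$ generate an invertible
sheaf $\OO_{Y'}(M')$. The divisor $M'$ is free and, since $H$ is free,
$$
\mu^*H\leq M'\leq\mu^*(H+kE).
$$
Write $K_{Y'}+F'+B'=\mu^*(K_Y+F+B)$ and put $L'=-\lfloor B'\rfloor$. Then $\mu_*L'=L\leq E$,
and $F'$ is a component of neither $M'$ nor $L'$. By (1) the pair $(Y,F+\{B\})$ is purely log
terminal, so all the coefficients of $B'-\mu^*\lfloor B\rfloor$ are less than one. That is,
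$L'\geq\mu^*L$.

As $\mu_*(M'+L')\leq H+(k+1)E$, our choice of $k$ gives
$$
H^0(Y',M'+L')\subset H^0(Y,H+kE)\subset H^0(Y',M').
$$
On the other hand $(Y',\{B'\})$ is klt, and
$$
(M'+L'-F')-K_{Y'}-\{B'\}=M'-\mu^*(K_Y+F+B)
$$
is nef and big over $S$ by (3). Hence $H^1(Y',\OO_{Y'}(M'+L'-F'))=0$ by \eqref{t_vanishing}.
So every element of $H^0(F',(M'+L')|_{F'})$ is the restriction of an element of
$H^0(Y',M'+L')$, and therefore belongs to $H^0(F',M'|_{F'})$. Since $L'\geq\mu^*L$, we may
take $M=M'|_{F'}$.
\end{proof}

\begin{proof}[Proof of \eqref{t_fibres}]
Choose a divisor $H$ on $Y$, whose support does not contain $F$, so ample that $H+jL$ is free
for $0\leq j\leq m$. Take $\mu$ and $M$ as in \eqref{l_saturated}, and let $\bar H$ and
$\bar L$ be the pullbacks of $H$ and $L$ to $F'$. The lemma implies that
\begin{equation}\tag{$**$}
\text{if $Q$ is free and $Q\leq M+\bar L$, then $Q\leq M$.}
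\end{equation}

Let $0\neq\phi\in H^0(F,mL|_F)$, so that $-\ddiv\phi\leq m\bar L$ on $F'$. Suppose that
$P\sim\bar H$ and $P\leq M$. Applying $(**)$ in turn to the free divisors
$P+\bar L,\dots,P+m\bar L$, we find that
$$
P-\ddiv\phi\leq P+m\bar L\leq M.
$$
So $P-\ddiv\phi$ satisfies the same two conditions as $P$. Starting with $P=\bar H$, we
obtain $\bar H-n\ddiv\phi\leq M$ for every $n>0$. Hence $\phi$ has no poles on the projective
variety $F'$, and it is constant.
\end{proof}

\section{Proof of \eqref{t_main}}
\label{s_proof}

\begin{proof}[Proof of \eqref{t_main}]
Fix $s\in S$ and put $V=g^{-1}(\Nklt(X,\Delta))$. Call a subset of $\pi^{-1}(s)$
\textit{linked} if any two of its points are linked in $\pi^{-1}(s)$, modulo $V$. It suffices
to show that each irreducible component of $\pi^{-1}(s)$ is linked.

We may suppose that $S$ is affine and that $-(K_X+C)$ is $\QQ$-Cartier and ample for some
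$\QQ$-divisor $C\geq 0$. Multiplying everything by $\mathbb{A}^1$ and replacing $s$ by
$(s,0)$, we may suppose that $\pi^{-1}(s)\neq Y$. A proper birational morphism $Y'\to Y$ maps
the fibre onto the fibre and sends linked points to linked points, so we may replace $Y$ by any
higher model. By Chow's lemma and Hironaka's theorem, we may therefore suppose that $Y$ is
smooth, that $g$ is a composite of blow ups with centres of codimension at least two, that
$\mathfrak{m}_s\OO_Y=\OO_Y(-D)$ for a divisor $D\geq 0$, and that $D$, the exceptional locus
and the strict transforms of $\Delta$ and $C$ together have snc support. Then $-D$ is free,
and there is a $g$-exceptional divisor $R$ such that $-R$ is $g$-ample.

As in \cite[Lemma 7.1]{HM07}, we move $\Delta$ a little towards $C$. For rational numbers
$0<\delta\ll\epsilon\ll 1$, define $\Gamma$ by
$$
K_Y+\Gamma=(1-\epsilon)g^*(K_X+\Delta)+\epsilon g^*(K_X+C)+\delta R.
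$$
Then $-(K_Y+\Gamma)$ is ample and $g_*\Gamma\geq 0$. As $\epsilon$ and $\delta$ are small, a
component of $\Gamma$ of coefficient at least one also has coefficient at least one in
$g^*(K_X+\Delta)-K_Y$, and so it lies in $V$.

Let $F_1,\dots,F_l$ be the components of $D$, which are the components of $\pi^{-1}(s)$. Let
$t_i\in\QQ$ be the number for which $F_i$ has coefficient one in $\Gamma+t_iD$, and order the
components so that $t_1\leq\dots\leq t_l$. We prove that $F=F_i$ is linked by induction on
$i$. If $t_i\leq 0$, then $F\subset V$ and we are done.

Suppose that $t_i>0$. For a rational number $0<t<t_i$, let $B$ be the divisor obtained from
$\Gamma+tD$ by deleting the component $F$. As $t$ tends to $t_i$, the divisor $-(K_Y+F+B)$
tends to $-(K_Y+\Gamma)-t_iD$, which is ample. So (1--3) of \S\ref{s_fibres} hold for $t$
close to $t_i$. By adjunction $-(K_F+B|_F)$ is ample. Since $F+B$ has snc support, so does
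$B|_F$, and $\lfloor B|_F\rfloor=\lfloor B\rfloor|_F$. By \eqref{t_fibres} we may thus apply
\eqref{c_criterion} to $F$ and $B|_F$, and it is enough to check that the resulting subvariety
$N\subset F$ is linked.

This is clear if $N$ is a point. Otherwise $N$ lies in a component of $B$ of coefficient at
least one. If that component is some $F_j$, then $t_j\leq t<t_i$, so $j<i$ and $N$ is linked
by induction. If not, it has the same coefficient in $\Gamma$, so $N$ is a connected subset of
$V\cap\pi^{-1}(s)$, and again $N$ is linked.
\end{proof}

\section{Proof of the corollaries}
\label{s_corollaries}

\begin{proof}[Proof of \eqref{c_dlt}]
The fibres are connected because $X$ is normal. We may take $X$ to be affine, and then, by
\cite[Proposition 2.43]{KM98}, change $\Delta$ so that the pair is klt. On an affine variety
$-K_X$ is linearly equivalent to an effective divisor and the zero divisor is ample. Hence
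\eqref{t_main} applies to the identity map of $X$, and the non-klt locus is empty.
\end{proof}

\begin{proof}[Proof of \eqref{c_fano}]
The divisor $-K_X=-(K_X+\Delta)+\Delta$ is big. By \eqref{t_main}, with $S$ a point, a
projective resolution of $X$ is rationally chain connected. Being smooth, it is rationally
connected \cite[IV.3.10]{Kollar96}, and so is its image $X$.
\end{proof}

\end{document}
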